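\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thmref}{Theorem}
\renewcommand{\thethmref}{\Alph{thmref}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rev}{\operatorname{Rev}}

\title{Distribution-free bounds in the uniform ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative frequencies converge uniformly over a countable VC class under every stationary ergodic process, but they may do so arbitrarily slowly. We determine when the number of their $\eps$-fluctuations is bounded independently of the process, and we find the sharp bounds. For fluctuations in the mean, a bound exists exactly for VC classes. Its order is $d/\eps^2$, where $d$ is the dual VC dimension. For fluctuations along the sample path, a bound exists exactly when the dual Littlestone dimension $D$ is finite, and the probability of $t$ fluctuations is then at most $4\exp(-ct\eps^2/D)$. Other estimators do no better: the minimax expected number of revisions of an estimator that is eventually $\eps$-accurate for every ergodic process has order $D/\eps^2$. The pathwise results are instances of a characterization valid for all countable bounded families of functions. As an application, a class can be learned from ergodic data with a bounded expected number of revisions if and only if its Littlestone dimension is finite.
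\end{abstract}

\section{Introduction}

The theory of Vapnik and Chervonenkis \cite{VC} makes two assertions about independent samples. The first is qualitative: relative frequencies converge uniformly over a class of finite VC dimension. The second is quantitative: one inequality, involving only the dimension, controls this convergence for all distributions at once, and such an inequality exists only if the dimension is finite. Statistics and learning theory rely mainly on the second assertion. Adams and Nobel \cite{AN10} extended the first to arbitrary ergodic samples. The subject of this paper is the ergodic counterpart of the second.

Let $\mathbf X=X_1,X_2,\ldots$ be a stationary process with values in a measurable space $\X$ and marginal distribution $\mu$. Let $\mu_m=m^{-1}\sum_{i\le m}\delta_{X_i}$ be its empirical measure. For a nonempty countable family $\C$ of measurable sets and a signed measure $\nu$, write $\|\nu\|=\sup_{C\in\C}|\nu(C)|$.

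\begin{thmref}[Adams and Nobel \cite{AN10}]\label{thA}
Suppose that $\X$ is a complete separable metric space, $\C$ is a countable family of Borel sets of finite VC dimension, and $\mathbf X$ is ergodic. Then $\|\mu_m-\mu\|\to0$ with probability one.
\end{thmref}

No rate can be attached to Theorem \ref{thA}, even for a single set \cite{Kr}. A single set does, however, obey distribution-free bounds of another kind. One cannot say when its relative frequency will settle down, but one can bound the number of times that it moves \cite{Bi,JKRW,KW}. We ask which families have this property uniformly.

Call pairs of integers $(m_1,m_1'),\ldots,(m_t,m_t')$ \emph{ordered} if
\[
m_1<m_1'\le m_2<m_2'\le\cdots\le m_t<m_t'.
\]
The \emph{number of $\eps$-fluctuations} $N_\eps$ is the supremum of all $t$ for which there are $t$ ordered pairs of positive integers with $\|\mu_{m_j'}-\mu_{m_j}\|>\eps$ for every $j$. The empirical measures converge uniformly over $\C$ if and only if $N_\eps$ is finite for each $\eps>0$.

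The proof of Theorem \ref{thA} in \cite{AN10} is based on full joins of sets. We will need these joins and an adaptive version of them. Write $C^1=C$ and $C^0=\X\setminus C$.

\begin{defn}
Let a set $C_w\in\C$ be given for each binary word $w$ of length less than $k$. These sets form a \emph{full adaptive join of depth $k$} if
\begin{equation}\label{cell}
\bigcap_{j=1}^k \bigl(C_{v_1\cdots v_{j-1}}\bigr)^{v_j}\ne\varnothing
\qquad\text{for every }v\in\{0,1\}^k .
\end{equation}
If $C_w$ depends only on the length of $w$, they form a \emph{full join}. Let $d=d(\C)$ be the supremum of the depths of full joins, and $D=D(\C)$ that of full adaptive joins.
\end{defn}

The numbers $d\le D$ are the VC dimension and the Littlestone dimension \cite{Li} of the dual family, which consists of the functions $C\mapsto I(x\in C)$, $x\in\X$. The number $d$ is finite if and only if $\C$ is a VC class \cite{As}. Similarly, $D$ is finite if and only if $\C$ has finite Littlestone dimension \cite{Sh,Bh}.

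For the family of all subsets of an $N$-point set, $d=D=\lfloor\log_2N\rfloor$. For a family of affine subspaces of $\mathbb R^k$ we have $D\le k$, because the dimension of the intersection falls at each step of the branch $v=1\cdots1$. For the half-lines $(-\infty,a]$ with $a$ rational, bisection gives $D=\infty$, although $d=1$.

\subsection{Principal results}

The letter $c$ denotes positive absolute constants, not necessarily the same at each appearance. Our first result concerns fluctuations in the mean.

\begin{theorem}\label{mean}
\textup{(a)} For every stationary process and any $t$ ordered pairs,
\begin{equation}\label{meansum}
\sum_{j=1}^t\ \sup_{C\in\C}\E\bigl|\mu_{m_j'}(C)-\mu_{m_j}(C)\bigr|\le c\sqrt{d\,t}.
\end{equation}
\textup{(b)} If $1\le k\le\min\{d,t\}$, there are a stationary ergodic process and $t$ ordered pairs for which the left side of \eqref{meansum} is at least $\sqrt{kt}/10$.
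\end{theorem}

Thus at most $cd/\eps^2$ terms of such a sum can exceed $\eps$, and a distribution-free bound on their number exists for all $\eps$ only if $\C$ is a VC class. When the supremum is taken along the sample path, as in Theorem \ref{thA}, adaptive joins take the place of joins.

\begin{theorem}\label{path}
\textup{(a)} If $1\le D<\infty$, then for every stationary process and all $\eps,t>0$,
\[
\PP(N_\eps\ge t)\le 4\exp\bigl(-c\,t\eps^2/D\bigr).
\]
\textup{(b)} If $k\le D$ is a positive integer and $0<\eps\le1/6$, there is a stationary ergodic process for which $\PP\bigl(N_\eps\ge k/(48\eps)^2\bigr)\ge1/2$.
\end{theorem}

In particular, the fluctuations in the classical Glivenko--Cantelli theorem for half-lines cannot be bounded uniformly over ergodic processes. One might hope to repair this by using something other than the empirical measure. The next result shows that this is impossible.

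An \emph{estimator} is a sequence of measurable maps $\varphi_m:\X^m\to\mathbb R^{\C}$, evaluated at $(X_1,\ldots,X_m)$. It is \emph{$\eps$-consistent} if, for every stationary ergodic process,
\[
\limsup_{m\to\infty}\ \sup_{C\in\C}|\varphi_m(C)-\mu(C)|\le\eps\qquad\text{with probability one.}
\]
A \emph{revision} is a time $m$ with $\varphi_{m+1}\ne\varphi_m$. Define
\[
\Rev(\eps)=\inf_{\varphi}\ \sup_{\mathbf X}\ \E(\text{number of revisions}),
\]
where $\varphi$ ranges over $\eps$-consistent estimators, $\mathbf X$ ranges over stationary ergodic processes, and $\inf\varnothing=\infty$.

\begin{theorem}\label{rev}
There are absolute constants $c_1,c_2>0$ such that, for every countable family $\C$ and every $0<\eps\le1/6$,
\[
c_1\,D/\eps^2\le\Rev(\eps)\le c_2\,D/\eps^2 .
\]
In particular, $\Rev(\eps)$ is finite if and only if $\C$ has finite Littlestone dimension.
\end{theorem}

Under independent sampling, uniform estimation over a class of VC dimension $V$ takes of the order of $V/\eps^2$ observations. Theorem \ref{rev} has the same form, with revisions in place of observations and $D$ in place of $V$. Either of $D$ and $V$ can be much larger than the other.

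\subsection{Uncountable families of sets}

Theorem \ref{path}(a) is deduced from a statement about individual sequences, Proposition \ref{det}, in which countability plays no part. It therefore holds for any family for which the variables $\|\mu_{m'}-\mu_m\|$ are measurable. Countability is needed to identify the uniform limit with $\mu$. Adams and Nobel \cite{AN10} observe that Theorem \ref{thA} fails for the family of orbits of an irrational rotation. That family has $D=1$. Its relative frequencies do converge uniformly, but their limit depends on the sample.

\subsection{Families of functions}

Let $\F$ be a nonempty countable family of measurable functions $f:\X\to[0,1]$. Put $\|\nu\|=\sup_{f\in\F}|\nu(f)|$, and define $N_\eps$ and $\Rev(\eps)$ as before. Sets are identified with their indicator functions.

Let $\sigma_1,\sigma_2,\ldots$ be independent uniform signs. A sequence $f_1,f_2,\ldots\in\F$ is \emph{predictable} if each $f_i$ is a function of $\sigma_1,\ldots,\sigma_{i-1}$. Define
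\begin{equation}\label{rad}
R_n=\sup\ \E\sup_{x\in\X}\sum_{i=1}^n\sigma_if_i(x),
\qquad
n(\eps)=\inf\{n\ge1:R_n\le\eps n\},
\end{equation}
where the outer supremum is over predictable sequences. Let $R_n^0$ be the same supremum taken over nonrandom sequences. The inner supremum is over points, so $R_n$ is the unnormalized sequential Rademacher complexity \cite{RST} of the dual family. The next theorem says that the function $n(\cdot)$ determines the worst-case ergodic behavior of $\F$, up to absolute constants in the bound and in the scale.

\begin{theorem}\label{fun}
For every $\eps>0$ the following hold.

\textup{(a)} For every stationary process and every $t>0$,
\[
\PP(N_\eps\ge t)\le4\exp\bigl(-c\,t/n(\eps/64)\bigr).
\]

\textup{(b)} $n(6\eps)-1\le\Rev(\eps)\le c\,n(\eps/64)$.

\textup{(c)} If $n(6\eps)=\infty$, then for every $t$ there is a stationary ergodic process with $\PP(N_\eps\ge t)\ge\eps$.
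\end{theorem}

To specialize to sets we use two known estimates, applied to the dual family.

\begin{thmref}\label{thB}
For every family of sets and every $n\ge1$:

\textup{(a)} \textup{(Dudley \cite{Du}; see \cite{DL}, Chapters 3 and 4)} $R_n^0\le c\sqrt{d\,n}$;

\textup{(b)} \textup{(Alon, Ben-Eliezer, Dagan, Moran, Naor and Yogev \cite{Al})} $R_n\le c\sqrt{D\,n}$.
\end{thmref}

\subsection{Classification}

Suppose now that the process takes values in $\X\times\{0,1\}$. The \emph{risk} of a measurable set $H\subseteq\X$ is $\mu\{(x,y):I(x\in H)\ne y\}$. A \emph{learning rule} assigns a set $H_m$, not necessarily in $\C$, to the first $m$ observations. It is $\eps$-consistent if, for every stationary ergodic process, the upper limit of the risks of $H_m$ almost surely exceeds the infimum of the risks in $\C$ by at most $\eps$. Let $\Rev^*(\eps)$ be the minimax expected number of times $m$ with $H_{m+1}\ne H_m$, over $\eps$-consistent rules for which this number is measurable.

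The Littlestone dimension $L$ of $\C$ is the supremum of all $l$ with the following property. There are points $x_w$, indexed by binary words of length less than $l$, such that for every $y\in\{0,1\}^l$ some $C\in\C$ satisfies $I(x_{y_1\cdots y_{i-1}}\in C)=y_i$ for all $i\le l$.

\begin{prop}\label{learn}
If $L\ge1$ and $0<\eps<1/8$, then
\[
\lfloor\log_2L\rfloor/6\le\Rev^*(\eps)\le c\,(D+1)/\eps^2 .
\]
Consequently, $\Rev^*(\eps)$ is finite if and only if $L$ is finite.
\end{prop}

The two bounds in Proposition \ref{learn} do not match, and we have not determined the order of $\Rev^*(\eps)$.

\subsection{Related work}

After Theorem \ref{thA}, Adams and Nobel showed that VC classes have finite bracketing numbers \cite{AN12}, and they treated families of functions of finite gap dimension \cite{ANgap}. Van Handel \cite{vH} proved that, for separable bounded families, the universal Glivenko--Cantelli property is equivalent to finiteness of the bracketing numbers for every distribution. Adams and Nobel \cite{ANmean} characterized the uniform mean ergodic theorem by an entropy condition. These results are qualitative. Ours complement them and do not contain them: Theorem \ref{thA} holds for classes with $D=\infty$, for which Theorem \ref{path} excludes a distribution-free fluctuation bound. Nor do we characterize uniform convergence for one given process.

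Fluctuations of real ergodic averages were studied by Bishop \cite{Bi}, Bourgain \cite{Bo}, Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}, and Kalikow and Weiss \cite{KW}, among others. Hochman \cite{Ho} obtained upcrossing inequalities for subadditive sequences. The closest antecedents of our upper bounds are the results of Avigad and Rute \cite{AR} for uniformly convex Banach spaces and of Hong and Ma \cite{HM} for spaces of finite martingale cotype. The supremum norm over an infinite family need not have either property, and our hypotheses concern only the set of probability measures, at a single scale.

Several of our tools are adapted from earlier work. The comparison of averages with a dyadic martingale, and the separation of long from short fluctuations, come from \cite{Bo,JKRW}. The convex function in Lemma \ref{convex} is modeled on the renorming argument of Pisier \cite{Pi} and on its use in online learning by Srebro, Sridharan and Tewari \cite{SST}. Counting revisions is a standard device in inductive inference \cite{CS}. Processes that imitate other processes for a long time underlie many negative results in ergodic inference; see, for example, Ryabko \cite{Ry}. Averaging over dyadic scales of an arbitrary sequence is the basis of selective prediction, studied by Drucker \cite{Dr} and Qiao and Valiant \cite{QV}, and the lower bound in Proposition \ref{learn} is in the spirit of that work.

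\subsection{Overview}

The proofs show that the worst ergodic averages behave like the worst martingales with values in the probability measures on $\X$. Section \ref{secM} bounds the fluctuations of such martingales. Section \ref{secU} transfers these bounds to averages. Section \ref{secL} goes in the other direction: any finite martingale, read backward in time, can be imitated by an ergodic process, and every consistent estimator must follow it. Proposition \ref{learn} is proved in Section \ref{secC}. The proofs of two auxiliary lemmas are deferred to the Appendix.

\section{Martingales of measures}\label{secM}

In this section, a \emph{martingale} is a martingale $M_0,\ldots,M_p$ on a finite probability space, with filtration $(\mathcal G_k)$, whose values are probability measures on a finite set $\X_0\subseteq\X$.

\begin{lem}\label{mmean}
For nonrandom ordered pairs $(k_j,k_j')$, $j\le t$, in $\{0,\ldots,p\}$ and nonrandom $f_1,\ldots,f_t\in\F$,
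\[
\sum_{j=1}^t\E\bigl|M_{k_j'}(f_j)-M_{k_j}(f_j)\bigr|\le2R_t^0 .
\]
\end{lem}

\begin{proof}
Let $s_j$ be the sign of the $j$th difference and let $g_j=s_j-\E(s_j\mid\mathcal G_{k_j})$. The $j$th term equals $\E[g_jM_{k_j'}(f_j)]=\E[g_jM_p(f_j)]$. The sum is therefore at most
\[
\E\max_{x\in\X_0}\sum_{j=1}^tg_jf_j(x).
\]
The maximum is a convex function of $(g_1,\ldots,g_t)$. Each $g_j$ lies in $[-2,2]$ and has mean zero given $g_1,\ldots,g_{j-1}$. Hence the expectation does not decrease when we replace $g_t,g_{t-1},\ldots,g_1$, in that order, by independent variables $2\sigma_t,\ldots,2\sigma_1$.
\end{proof}

For the remainder of the section, fix $\delta>0$ such that $B=n(\delta/4)$ is finite. For $r\ge0$ write $[r]=r\,I(r\ge\delta)$.

\begin{lem}\label{convex}
There is a convex function $\Phi$ from the probability measures on $\X_0$ to $[-B,0]$ such that, for all $\nu$ and $\nu'$,
\begin{equation}\label{gain}
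\Phi(\nu)+\Phi(\nu')-2\Phi\Bigl(\frac{\nu+\nu'}2\Bigr)\ge\delta^{-2}\bigl[\|\nu-\nu'\|\bigr]^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha=\delta/4$, so that $R_B\le\alpha B$. Given a predictable sequence, put $S_n=\sum_{i\le n}\sigma_if_i$. All maxima below are over $\X_0$.

Let $\tau$ be a bounded stopping time, and split $S_\tau$ into the increments $S_{\tau\wedge(b+1)B}-S_{\tau\wedge bB}$, $b\ge0$. The $b$th increment vanishes unless $\tau>bB$. The process $\max(S_n-S_{bB})$, $n\ge bB$, is a submartingale. On the event $\tau>bB$, the maximum of the $b$th increment therefore has conditional expectation at most $R_B$ given $\sigma_1,\ldots,\sigma_{bB}$. Thus
\begin{equation}\label{wald}
\E\max S_\tau\le R_B\,\E\lceil\tau/B\rceil\le\alpha B+\alpha\E\tau .
\end{equation}
For $u:\X_0\to\mathbb R$ define
\[
\Psi(u)=\sup\E\bigl(\max(u+S_\tau)-\alpha\tau\bigr),
\]
where the supremum is over predictable sequences and bounded stopping times. The choice $\tau=0$ and inequality \eqref{wald} give
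\begin{equation}\label{psi}
\max u\le\Psi(u)\le\max u+\alpha B .
\end{equation}
If we take one step with $f\in\F$ and then continue in a nearly optimal way, we find that $\Psi(u)\ge\frac12\Psi(u+f)+\frac12\Psi(u-f)-\alpha$. The function $q\mapsto\Psi(u+qf)-\alpha q^2$ is therefore concave on $\mathbb Z$, and
\begin{equation}\label{smooth}
\Psi(u+qf)+\Psi(u-qf)\le2\Psi(u)+2\alpha q^2,\qquad q\in\mathbb Z .
\end{equation}

Set $\Phi(\nu)=\alpha^{-1}\sup_u(\nu(u)-\Psi(u))$. This function is convex, and by \eqref{psi} it takes values in $[-B,0]$. Use $u+qf$ in the supremum for $\nu$, and $u-qf$ in the supremum for $\nu'$. By \eqref{smooth},
\[
\alpha\Phi(\nu)+\alpha\Phi(\nu')\ge(\nu+\nu')(u)-2\Psi(u)+q(\nu-\nu')(f)-2\alpha q^2 .
\]
Let $r=\|\nu-\nu'\|$. Optimizing over $u$, $f$ and the sign of $q$ shows that the left side of \eqref{gain} is at least $4qr/\delta-2q^2$ for every integer $q\ge0$. Take $q=\lfloor r/\delta\rfloor$. If $r<\delta$ the bound is zero. Otherwise $q\ge r/(2\delta)$, and the bound is at least $2qr/\delta\ge r^2/\delta^2$.
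\end{proof}

For measures $\rho_a,\ldots,\rho_b$ and $\theta>0$, define the \emph{truncated variation}
\[
V_\theta(\rho_a,\ldots,\rho_b)=\max\sum_j\bigl(\|\rho_{m_j'}-\rho_{m_j}\|-\theta\bigr),
\]
where the maximum is over all collections of ordered pairs in $\{a,\ldots,b\}$, including the empty one.

\begin{lem}\label{mpath}
Every martingale satisfies
\begin{align}
\sum_{k=0}^{p-\ell}\E\bigl[\|M_{k+\ell}-M_k\|\bigr]^2&\le\ell\,\delta^2B\qquad(0\le\ell\le p),\label{lag}\\
\E V_{2\delta}(M_0,\ldots,M_p)&\le\delta B .\label{mtv}
\end{align}
\end{lem}

\begin{proof}
Apply \eqref{gain} to $M_{k+1}$ and $M_k$. By Jensen's inequality, $\E\Phi((M_k+M_{k+1})/2)\ge\E\Phi(M_k)$. Hence
\[
\E\Phi(M_{k+1})-\E\Phi(M_k)\ge\delta^{-2}\,\E\bigl[\|M_{k+1}-M_k\|\bigr]^2 .
\]
Summation over $k$ gives \eqref{lag} for $\ell=1$. For larger $\ell$, apply this case to each residue class modulo $\ell$.

Let $\tau_0=0$. Let $\tau_{i+1}$ be the first $k>\tau_i$ with $\|M_k-M_{\tau_i}\|\ge\delta$, or $p$ if there is no such $k$. The sequence that starts at $M_0$ and is reset to $M_k$ at each of these exits stays within $\delta$ of $(M_k)$. Its total variation is $\sum_i[\|M_{\tau_{i+1}}-M_{\tau_i}\|]$, so this sum bounds $V_{2\delta}$. Now use $[r]\le[r]^2/\delta$, and apply \eqref{lag} with $\ell=1$ to the martingale $(M_{\tau_i})_{i\le p}$.
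\end{proof}

\section{Averages and proofs of the upper bounds}\label{secU}

Consider a sequence $(x_i)_{i\in\mathbb Z}$ in $\X$. Intervals are intervals of integers. Let $\mu_H$ be the empirical measure of the terms indexed by the interval $H$, and put $\mu_{u,m}=\mu_{(u,u+m]}$. For $m<m'$,
\begin{equation}\label{step}
\mu_{u,m'}-\mu_{u,m}=\frac{m'-m}{m'}\,(\mu_H-\mu_{u,m}),\qquad H=(u+m,u+m'].
\end{equation}
We say that $m$ lies in \emph{octave} $k$ if $2^k\le m<2^{k+1}$. A pair $(m,m')$ is \emph{short} if its members lie in one octave, and \emph{long} otherwise. In a collection of ordered pairs, at most two long pairs have a member in any given octave, and the octaves of the long pairs again form ordered pairs.

Let $I_k(u)$ be the interval of the form $(i2^k,(i+1)2^k]$ that contains $u+1$, and let $\nu_k=\mu_{I_k(u)}$. If $u$ is uniform on $\{0,\ldots,2^p-1\}$, then $\nu_p,\nu_{p-1},\ldots,\nu_0$ is a martingale.

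Finally, define the \emph{window} $W=W_k(u)=(u-2^{k+1},u+2^{k+1}]$. It contains $I_k(u)$, and it contains $(u,u+m]$ for every $m$ in octave $k$. For $0\le\ell\le k+2$, the \emph{cells of level $\ell$} are the $2^\ell$ intervals of equal length that partition $W$. Every interval $H\subseteq W$ is the disjoint union of the maximal cells that it contains. We call these the \emph{pieces} of $H$. There are at most two pieces of each level.

\subsection{Proof of Theorem \ref{mean}(a)}

Assume that $d$ is finite, and apply the notation above to the process $\mathbf X$. Only finitely many indices are used, so by stationarity we may translate them and allow nonpositive ones. Take $p$ large and let $u$ be uniform and independent of $\mathbf X$. By Lemma \ref{mmean}, applied conditionally on $\mathbf X$, and Theorem \ref{thB}(a), there is a number $A=c\sqrt d$ such that
\begin{equation}\label{nu}
\sum_{j=1}^s\ \sup_{C}\E\bigl|\nu_{k_j'}(C)-\nu_{k_j}(C)\bigr|\le A\sqrt s
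\end{equation}
for any $s$ ordered pairs $(k_j,k_j')$.

Let $\Delta_k=\sup_C\E|\mu_{2^k}(C)-\mu_{2^{k+1}}(C)|$ for $k\ge0$, and $\Delta_k=0$ for $k<0$. If $Q'$ is either half of an interval $Q$ of length $2^{k+1}$, stationarity gives $\sup_C\E|\mu_{Q'}(C)-\mu_Q(C)|=\Delta_k$. By \eqref{nu}, the sum of $\Delta_k$ over any $s$ distinct indices is at most $A\sqrt s$. Among any finitely many of the $\Delta_k$, the $s$th largest is therefore at most $A/\sqrt s$.

Let $H\subseteq W_k(u)$ be an interval of length $h2^k$. Compare each piece of $H$ with $W$ through the chain of cells that contain it. The pieces of level at least $i$ have total length at most $2^k\min\{h,2^{4-i}\}$. Hence, for every $C$,
\begin{equation}\label{G}
h\,\E|\mu_H(C)-\mu_W(C)|\le G_k(h):=\sum_{i\ge1}\min\{h,2^{4-i}\}\,\Delta_{k+2-i}.
\end{equation}
Note that $G_k(h)/h$ is nonincreasing in $h$. In particular, $\E|\mu_H(C)-\mu_W(C)|\le G_k(1)$ when $h\ge1$.

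The terms of \eqref{meansum} are unchanged if $\mu_m$ is replaced by $\mu_{u,m}$. For a short pair in octave $k$, with $h=(m'-m)/2^k$, relations \eqref{step} and \eqref{G} bound the term by $G_k(h)+hG_k(1)\le2G_k(h)$. For a long pair in octaves $k<k'$, the term is at most
\[
\sup_C\E|\nu_{k'}(C)-\nu_k(C)|+2G_k(1)+2G_{k'}(1).
\]
Let $t_k$ be the number of pairs with a member in octave $k$, so that $\sum_kt_k\le2t$. The function $2G_k$ occurs $t_k$ times in these bounds, at arguments whose sum is at most $3$. Since $\min\{3,y\}\le3y^{1/4}$, the left side of \eqref{meansum} is at most
\[
A\sqrt t+6\sum_{i\ge1}2^{(4-i)/4}\sum_kt_k^{1/4}\Delta_{k+2-i}.
\]
At most $2t$ of the $t_k$ are nonzero, and the $s$th largest is at most $2t/s$. By the rearrangement inequality, the inner sum is at most
\[
\sum_{s\le2t}(2t/s)^{1/4}As^{-1/2}\le4A\sqrt{2t}.
\]
Summing over $i$ completes the proof.\qed

\subsection{Individual sequences}

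The pathwise bounds rest on the following result, in which nothing is random.

\begin{prop}\label{det}
Let $x_1,x_2,\ldots$ be any sequence in $\X$ and let $n$ be a power of two. Let $N(u)$ be the number of $\eps$-fluctuations of $\mu_{u,1},\ldots,\mu_{u,n}$. Then, for $t>0$,
\[
\frac1n\,\#\{0\le u<n:N(u)\ge t\}\le4\exp\bigl(-c\,t/n(\eps/64)\bigr).
\]
\end{prop}

We begin with a normalization. Let $\omega=\sup_{f\in\F}(\sup f-\inf f)$. If $\omega=0$ there are no fluctuations. Otherwise, replacing each $f$ by $(f-\inf f)/\omega$ and $\eps$ by $\eps/\omega$ changes neither side of the inequality. We may thus assume that $\omega=1$. Any two probability measures are then within distance one, so we may also assume that $\eps<1$.

Put $\delta=\eps/16$ and $B=n(\delta/4)$, and suppose that $B$ is finite. Constant sequences in \eqref{rad} give $R_B\ge\frac12\E|\sigma_1+\cdots+\sigma_B|\ge\sqrt{B/12}$. As $R_B\le\delta B/4$, it follows that
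\begin{equation}\label{Blarge}
B\ge\delta^{-2}.
\end{equation}
Write $V(u;a,b)=V_{8\delta}(\mu_{u,a},\ldots,\mu_{u,b})$.

\begin{lem}\label{avg}
There is an absolute constant $c_0$ such that, for every sequence and every power of two $r$, the average of $V(u;1,r)$ over any $r$ consecutive values of $u$ is at most $c_0\delta B$.
\end{lem}

\begin{proof}
Let $r=2^s$ and $p=s+2$. After a translation, the values of $u$ are $0,\ldots,r-1$, and only $x_1,\ldots,x_{2r}$ are involved. We may therefore assume that the sequence has period $2^p=4r$. At the cost of a factor $4$, it is enough to bound $\E V(u;1,r)$ for $u$ uniform on $\{0,\ldots,2^p-1\}$.

Fix $u$ and $0\le k\le s$. For a cell $Q$ of $W=W_k(u)$, let $\ell(Q)$ be its level and let $a(Q)=[\|\mu_Q-\mu_W\|]$. Define
\[
\beta_k^2=112\sum_{Q}2^{-3\ell(Q)/2}a(Q)^2,
\qquad
b(H)=4\sum_{Q\text{ a piece of }H}2^{-\ell(Q)}a(Q),
\]
where the first sum is over all cells of $W$. Since $\|\mu_Q-\mu_W\|\le\delta+a(Q)$, an interval $H\subseteq W$ of length $h2^k$ satisfies
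\begin{equation}\label{Hb}
h\,\|\mu_H-\mu_W\|\le h\delta+b(H).
\end{equation}
The sum of $2^{-\ell(Q)/2}$ over the pieces of $H$ is less than $7$. By the Cauchy--Schwarz inequality, disjoint intervals $H_j\subseteq W$ satisfy
\begin{equation}\label{bsq}
\sum_jb(H_j)^2\le\beta_k^2 .
\end{equation}
In particular, $\nu_k$ and all the $\mu_{u,m}$ with $m$ in octave $k$ lie within $\delta+\beta_k$ of $\mu_W$.

Consider a collection of ordered pairs in $\{1,\ldots,r\}$. The short pairs in octave $k$ correspond, through \eqref{step}, to disjoint intervals $H_j$ of lengths $h_j2^k$ with $\sum_jh_j\le1$. By \eqref{step} and \eqref{Hb},
\[
\|\mu_{u,m_j'}-\mu_{u,m_j}\|\le2\delta+z_j,\qquad z_j=b(H_j)+h_j\beta_k .
\]
By \eqref{bsq}, $\sum_jz_j^2\le4\beta_k^2$. Since $z-\delta\le z^2/(4\delta)$, these pairs contribute at most $\beta_k^2/\delta$ to the sum that defines $V(u;1,r)$. For a long pair in octaves $k<k'$,
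\begin{align*}
\|\mu_{u,m'}-\mu_{u,m}\|-8\delta
&\le\bigl(\|\nu_{k'}-\nu_k\|-2\delta\bigr)+(2\beta_k-\delta)+(2\beta_{k'}-\delta)\\
&\le\bigl(\|\nu_{k'}-\nu_k\|-2\delta\bigr)+(\beta_k^2+\beta_{k'}^2)/\delta .
\end{align*}
Adding the contributions of all the pairs, we obtain
\begin{equation}\label{split}
V(u;1,r)\le V_{2\delta}(\nu_0,\ldots,\nu_p)+\frac3\delta\sum_{k=0}^s\beta_k^2 .
\end{equation}
By \eqref{mtv}, the first term has expectation at most $\delta B$.

To bound the second term, let $(\nu^z_k)$ be the martingale associated with the shifted sequence $(x_{z+i})$, where $z$ is uniform modulo $2^p$ and independent of $u$. The position of $z+I_{k+2}(u)$ is uniform modulo $2^p$, as is that of $W_k(u)$. Given $z$ and $I_{k+2}(u)$, the interval $I_{k+2-\ell}(u)$ is uniform among the $2^\ell$ equal parts of $I_{k+2}(u)$. Hence, for $\ell\le k+2$,
\[
\E\,2^{-\ell}\sum_{\ell(Q)=\ell}a(Q)^2=\E\bigl[\|\nu^z_{k+2-\ell}-\nu^z_{k+2}\|\bigr]^2 .
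\]
By \eqref{lag}, applied for each fixed $z$, the sum of the right side over $k$ is at most $\ell\delta^2B$. Therefore
\[
\sum_k\E\beta_k^2\le112\,\delta^2B\sum_{\ell\ge0}\ell\,2^{-\ell/2},
\]
and the lemma follows from \eqref{split}.
\end{proof}

To pass from an average to an exponential tail, we use the dyadic form of the John--Nirenberg inequality \cite{JN}. Its proof is recalled in the Appendix. The \emph{dyadic intervals} of $\{0,\ldots,n-1\}$ are the whole set and the intervals obtained from it by repeated bisection.

\begin{lem}\label{jn}
Let $n$ be a power of two, and let $g$ be a real function on $\{0,\ldots,n-1\}$ whose average is at most $K$. Suppose that for each dyadic interval $I$ there is a number $a_I$ such that the average of $|g-a_I|$ over $I$ is at most $K$. Then $g>(8j+1)K$ at no more than $2^{-j}n$ points, for every integer $j\ge0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{det}]
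Let $g(u)=V(u;1,n)$, and let $I$ be a dyadic interval of length $r$. In a collection of ordered pairs at most one satisfies $m<r<m'$. Hence
\begin{equation}\label{sandwich}
0\le g(u)-V(u;r,n)\le V(u;1,r)+1 .
\end{equation}

We claim that $V(u;r,n)$ is nearly constant on $I$. Let $u,u'\in I$, and choose pairs that attain $V(u;r,n)$ and each make a positive contribution. By \eqref{step}, these pairs satisfy $8\delta<1-m_j/m_j'$, so that $m_j\ge r(1-8\delta)^{-(j-1)}$. For $m\ge r$ we have $\|\mu_{u,m}-\mu_{u',m}\|\le r/m$. Using the same pairs at $u'$, we find that
\[
V(u;r,n)-V(u';r,n)\le\sum_j\frac{2r}{m_j}\le\frac1{4\delta}\le\delta B,
\]
where the last step uses \eqref{Blarge}. The same bound holds with $u$ and $u'$ interchanged.

Let $a_I$ be the value of $V(\cdot\,;r,n)$ at any point of $I$. By \eqref{Blarge}, $1\le\delta B$. The claim, \eqref{sandwich} and Lemma \ref{avg} now show that the hypotheses of Lemma \ref{jn} hold with $K=(c_0+2)\delta B$.

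Each $\eps$-fluctuation contributes more than $8\delta$ to the truncated variation. Thus $N(u)\ge t$ implies $g(u)>8\delta t$. Put $y=t/((c_0+2)B)$. If $y\ge1/8$, Lemma \ref{jn} with $j=\lfloor y-1/8\rfloor$ bounds the proportion of such $u$ by $4\cdot2^{-y}$. If $y<1/8$ this bound is trivial.
\end{proof}

\subsection{The upper bounds in Theorems \ref{path}--\ref{fun}}

Apply Proposition \ref{det} to each realization of a stationary process and take expectations. The variables $N(u)$ all have the same distribution, so the bound holds for $\PP(N(0)\ge t)$. Letting $n\to\infty$ proves Theorem \ref{fun}(a). For a family of sets with $D\ge1$, Theorem \ref{thB}(b) gives $n(\eps/64)\le cD/\eps^2$ when $\eps<1$, while $N_\eps=0$ when $\eps\ge1$. This proves Theorem \ref{path}(a).

Suppose that $n(\eps/64)$ is finite. Define an estimator by $\varphi_1=\mu_1$ and
\begin{equation}\label{lazy}
\varphi_{m+1}=
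\begin{cases}
\varphi_m&\text{if }\|\mu_{m+1}-\varphi_m\|\le\eps,\\
\mu_{m+1}&\text{otherwise.}
\end{cases}
\end{equation}
It makes at most $N_\eps$ revisions, and $\E N_\eps\le c\,n(\eps/64)$. With probability one it reaches a final value $\varphi_\infty$, which satisfies $|\varphi_\infty(f)-\mu_m(f)|\le\eps$ for all $f$ and all large $m$. If the process is ergodic, the ergodic theorem and the countability of $\F$ give $\|\varphi_\infty-\mu\|\le\eps$ almost surely. The estimator is therefore $\eps$-consistent. This proves the upper bounds in Theorems \ref{fun}(b) and \ref{rev}; when $D=0$, every set in $\C$ is $\varnothing$ or $\X$, and no revision is needed.\qed

\section{Proofs of the lower bounds}\label{secL}

Call a process \emph{simple} if it is a function of a stationary, irreducible, aperiodic Markov chain with finitely many states. A simple process is stationary and ergodic, and its empirical measures converge in total variation.

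Let $\xi_0,\ldots,\xi_n$ be a Markov chain, not necessarily homogeneous, with disjoint finite state spaces. Suppose that each state $v$ carries a finitely supported probability measure $\pi_v$, and that $M_k=\pi_{\xi_k}$ is a martingale for the filtration of the chain. Every martingale in the sense of Section \ref{secM} has this form, with $\xi_k$ recording $k$ and the atom of $\mathcal G_k$. Suppose also that, for each finitely supported $\pi$, we are given measurable sets $\Omega_m(\pi)\subseteq\X^m$ such that
\[
\PP\bigl((X_1,\ldots,X_m)\in\Omega_m(\pi)\bigr)\to1
\]
for every simple process with marginal distribution $\pi$. The following lemma is proved in the Appendix.

\begin{lem}\label{embed}
For every $\gamma\in(0,1)$ there are integers $T_0>T_1>\cdots>T_n\ge1$ and processes $\mathbf Z^0,\ldots,\mathbf Z^n$, defined jointly with the chain, with the following properties.

\textup{(i)} Given $\xi_0,\ldots,\xi_k$, the process $\mathbf Z^k$ is simple with marginal distribution $M_k$, and its conditional law depends only on $\xi_k$.

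\textup{(ii)} With probability at least $1-\gamma$, for every $k$, the first $T_k$ terms of $\mathbf Z^0$ coincide with those of $\mathbf Z^k$ and form an element of $\Omega_{T_k}(M_k)$.
\end{lem}

In this section $\xi_0$ is constant, so that $\mathbf Z^0$ is ergodic. Call an increment $M_{k+1}-M_k$ \emph{large} if its norm is at least $3\eps$.

\begin{lem}\label{follow}
Let $\Lambda$ be the number of large increments of a martingale with nonrandom $M_0$, and let $\gamma\in(0,1)$. There is a simple process, defined jointly with the martingale, for which $N_\eps\ge\Lambda$ with probability at least $1-\gamma$. For each $\eps$-consistent estimator, the same is true with $N_\eps$ replaced by the number of revisions.
\end{lem}

\begin{proof}
For the first statement, apply Lemma \ref{embed} with $\Omega_m(\pi)=\{\|\mu_m-\pi\|<\eps\}$. On the event in (ii), each large increment gives $\|\mu_{T_k}-\mu_{T_{k+1}}\|>\eps$. For the second, take $\Omega_m(\pi)=\{\|\varphi_m-\pi\|<3\eps/2\}$. Each large increment then gives $\varphi_{T_k}\ne\varphi_{T_{k+1}}$.
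\end{proof}

We use two facts about the time $\tau$ at which a simple symmetric random walk started at $0$ first reaches $\pm q$. Its mean is $q^2$, and $\PP(\tau\le s)\le s/q^2$ by Kolmogorov's inequality.

\subsection{Proof of Theorem \ref{mean}(b)}

Let $C_1,\ldots,C_k$ form a full join, and choose a point in each of its $2^k$ intersections. For every $(p_1,\ldots,p_k)\in[0,1]^k$ there is a measure on these points under which the sets $C_i$ are independent with probabilities $p_i$. It is affine in each $p_i$.

Put $q=\lfloor\sqrt{t/k}\rfloor$ and start with all $p_i=1/2$. For $i=1,\ldots,k$ in turn, let $p_i$ perform $q^2$ steps of a symmetric random walk with step $1/(2q)$, absorbed at $0$ and $1$. The corresponding measures form a martingale with $kq^2\le t$ increments. The expected number of steps that a given walk makes before absorption is at least $\sum_{s=0}^{q^2-1}(1-s/q^2)\ge q^2/2$. If $i(j)$ is the index of the walk that is active at step $j$, then
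\[
\sum_j\E\bigl|M_{j+1}(C_{i(j)})-M_j(C_{i(j)})\bigr|\ge\frac{kq}4\ge\frac{\sqrt{kt}}8 .
\]
Apply Lemma \ref{embed} with $\Omega_m(\pi)=\{\|\mu_m-\pi\|<\gamma\}$. For the process $\mathbf Z^0$ and the pairs $(T_{j+1},T_j)$, the sum in \eqref{meansum} is at least $\sqrt{kt}/8-3\gamma t$. Take $\gamma$ small, and add arbitrary later pairs to bring their number to $t$.\qed

\subsection{The lower bounds in Theorems \ref{path} and \ref{rev}}

Take a full adaptive join of depth $k$, and choose a point $x_v$ in each intersection \eqref{cell}. For a word $w$ of length at most $k$, let $\lambda_w$ be uniform on the points $x_v$ for which $v$ extends $w$. If $w$ has length less than $k$, then $\lambda_w$ is the midpoint of $\lambda_{w0}$ and $\lambda_{w1}$, and $\lambda_{w1}(C_w)-\lambda_w(C_w)=1/2$.

Let $q=\lfloor1/(6\eps)\rfloor\ge1/(12\eps)$. Starting from the empty word, pass from $\lambda_w$ to one of $\lambda_{w0},\lambda_{w1}$ by a symmetric random walk with steps $\pm(\lambda_{w1}-\lambda_w)/q$. Stop when a word of length $k$ is reached. This defines a martingale all of whose increments before stopping are large.

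Each of the $k$ walks lasts at most $q^2/8$ steps with probability at most $1/8$. By Markov's inequality, with probability at least $3/4$ more than half of them last longer than this. On that event, the first $\lceil kq^2/16\rceil\ge k/(48\eps)^2$ increments are all large. Truncate the martingale at that time and apply Lemma \ref{follow} with $\gamma=1/4$. This proves Theorem \ref{path}(b). It also gives $\Rev(\eps)\ge\frac12k/(48\eps)^2$ for every finite $k\le D$, which completes the proof of Theorem \ref{rev}.\qed

\subsection{The lower bounds in Theorem \ref{fun}}

Let $1\le n<n(6\eps)$, so that $R_n>6\eps n$. There are a predictable sequence and a point $x(\sigma)$, depending on $\sigma_1,\ldots,\sigma_n$, such that
\[
\E\sum_{i\le n}\sigma_if_i(x(\sigma))>6\eps n .
\]
Let $M_i$ be the conditional distribution of $x(\sigma)$ given $\sigma_1,\ldots,\sigma_i$. Then $M_i-M_{i-1}=\sigma_i\eta_i$, where the signed measure $\eta_i$ depends only on $\sigma_1,\ldots,\sigma_{i-1}$. Moreover, $\E[\sigma_if_i(x(\sigma))]=\E[\sigma_iM_i(f_i)]=\E\eta_i(f_i)$. Therefore
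\begin{equation}\label{eta}
\E\sum_{i\le n}\|\eta_i\|>6\eps n .
\end{equation}

Since $\|\eta_i\|\le1$, the number $\Lambda\le n$ of large increments has mean at least $3\eps n$. Hence $\PP(\Lambda\ge\eps n)\ge2\eps$. If $n(6\eps)=\infty$, then $n$ is arbitrary, and Lemma \ref{follow} with $\gamma=\eps$ proves part (c).

For part (b), put $q_i=\lfloor\|\eta_i\|/(3\eps)\rfloor$. Whenever $q_i\ge1$, replace the $i$th step by a symmetric random walk with steps $\pm\eta_i/q_i$, run until it reaches $M_{i-1}\pm\eta_i$. The steps of this walk are large, and their expected number is $q_i^2$. As $q_i^2\ge q_i\ge\|\eta_i\|/(3\eps)-1$, inequality \eqref{eta} shows that the expected number of large increments of the refined martingale exceeds $n$. The same is true after truncation at a sufficiently late time. Applying Lemma \ref{follow} and letting $\gamma\to0$, we conclude that $\Rev(\eps)\ge n$.\qed

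\section{Proof of Proposition \ref{learn}}\label{secC}

For the upper bound, assume that $D$ is finite and consider the loss functions $(x,y)\mapsto|I(x\in C)-y|$, $C\in\C$. For this family, the inner supremum in \eqref{rad} is $\max\{U,U'\}$, where
\[
U=\sup_x\sum_i\sigma_iI(x\in C_i),\qquad U'=\sup_x\sum_i\sigma_iI(x\notin C_i).
\]
We have $\E U\le R_n$, and reversing the signs shows that $\E U'\le R_n$. Each of $U$ and $U'$ is bounded below by the corresponding sum at a fixed point, so its negative part has mean at most $\sqrt n$. The loss family therefore has complexity at most $2R_n+2\sqrt n\le c\sqrt{(D+1)n}$.

Run the estimator \eqref{lazy} for the loss family with accuracy $\eps/3$. Let $H_m$ be the first member of $\C$ whose estimated risk is within $\eps/3$ of the infimum of the estimated risks. This rule is $\eps$-consistent, and it changes only when the estimator does. The upper bound follows.

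For the lower bound, suppose that $2^n\le L$, and take points $x_w$ as in the definition of $L$, with $l=2^n$. Let $y_1,\ldots,y_l$ be independent fair bits and put $z_i=(x_{y_1\cdots y_{i-1}},y_i)$. Let $J_0=\{1,\ldots,l\}$, and let $J_{k+1}$ be the left or the right half of $J_k$ according to an independent fair coin. Define
\[
\xi_k=\bigl(J_k,(y_i)_{i\le\max J_k}\bigr),\qquad M_k=\frac1{|J_k|}\sum_{i\in J_k}\delta_{z_i},\qquad 0\le k\le n .
\]
Then $(\xi_k)$ is a Markov chain and $(M_k)$ is a martingale. Under each $M_k$ some member of $\C$ has risk zero.

Given an $\eps$-consistent rule, apply Lemma \ref{embed} on $\X\times\{0,1\}$, with $\Omega_m(\pi)$ the event that the $\pi$-risk of $H_m$ exceeds the infimum over $\C$ by less than $1/8$. Let $H^k$ be the output of the rule on the first $T_k$ terms of $\mathbf Z^k$. On the event in (ii), $H^k$ is also the output on $\mathbf Z^0$ at time $T_k$, and its $M_k$-risk is less than $1/8$.

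Condition on $J_0,\ldots,J_{k+1}$, and suppose that $J_{k+1}$ is the left half of $J_k$, which happens with probability $1/2$. By (i), the bits $y_i$ with $i>\max J_{k+1}$ are independent of the pair formed by $H^{k+1}$ and the preceding bits. The first coordinate of $z_i$ is determined by $y_1,\ldots,y_{i-1}$. Hence the proportion of $i\in J_k\setminus J_{k+1}$ for which $H^{k+1}$ misclassifies $z_i$ has mean $1/2$. By Markov's inequality, this proportion is at least $1/4$ with probability at least $1/3$.

Thus, with probability at least $1/6$, the $M_k$-risk of $H^{k+1}$ is at least $1/8$. If the event in (ii) also occurs, the rule makes a revision between times $T_{k+1}$ and $T_k$. The expected number of revisions on $\mathbf Z^0$ is therefore at least $n(1/6-\gamma)$. The same bound holds conditionally on some value of $\xi_0$, and given $\xi_0$ the process is ergodic. Since $\gamma$ is arbitrary, $\Rev^*(\eps)\ge n/6$.\qed

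\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{jn}}

Let $g_I$ be the average of $g$ over $I$. The average of $|g-g_I|$ over a dyadic interval $I$ is at most $2K$. Select the maximal dyadic intervals $J\subset I$ over which the average of $|g-g_I|$ exceeds $4K$. Their total length is at most $|I|/2$. The parent of a selected interval has average at most $4K$, so $|g_J-g_I|\le8K$. Single points are dyadic, so $|g-g_I|\le4K$ outside the selected intervals.

Begin with $I=\{0,\ldots,n-1\}$ and repeat the selection inside each selected interval. The intervals of generation $j\ge1$ have total length at most $2^{-j}n$. Outside them, $g\le g_I+8jK\le(8j+1)K$. The case $j=0$ is trivial.\qed

\subsection{Proof of Lemma \ref{embed}}

Discard states of probability zero, write $P(v,w)$ for the transition probabilities of the chain, and put $\gamma'=\gamma/(2n+1)$. By backward induction on $k$, we define $T_k$ and, for each state $v$ of $\xi_k$, a simple process $\mathbf X^v$ with marginal distribution $\pi_v$.

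For $k=n$, let $\mathbf X^v$ be i.i.d. For $k<n$, take independent copies of the processes $\mathbf X^w$ with $P(v,w)>0$. Independently, take a stationary \emph{selector} chain $w_1,w_2,\ldots$ that at each step is resampled from $P(v,\cdot)$ with probability $\gamma'/T_{k+1}$ and otherwise stays where it is. Set $X^v_i=X^{w_i}_i$. A finite product of irreducible aperiodic finite chains is irreducible and aperiodic, so $\mathbf X^v$ is simple. Its marginal distribution is $\sum_wP(v,w)\pi_w=\pi_v$. In both cases choose $T_k$, with $T_k>T_{k+1}$ if $k<n$, so large that
\[
\PP\bigl((X^v_1,\ldots,X^v_{T_k})\in\Omega_{T_k}(\pi_v)\bigr)\ge1-\gamma'
\]
for each of the finitely many states $v$ of $\xi_k$.

Now sample $\xi_0,\ldots,\xi_n$, and let $\mathbf Z^n$ be a fresh copy of $\mathbf X^{\xi_n}$. Given $\mathbf Z^{k+1}$, construct $\mathbf Z^k$ by the rule that defines $\mathbf X^{\xi_k}$. Start the selector at $\xi_{k+1}$, use $\mathbf Z^{k+1}$ as the component indexed by $\xi_{k+1}$, and use fresh randomness for everything else. Given $\xi_0,\ldots,\xi_k$, the state $\xi_{k+1}$ has the stationary law $P(\xi_k,\cdot)$ of the selector. Property (i) follows by backward induction.

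With probability at least $1-\gamma'$, the selector of $\mathbf Z^k$ does not move in the first $T_{k+1}$ places, and then $\mathbf Z^k$ and $\mathbf Z^{k+1}$ agree in those places. If this happens for every $k<n$, then $\mathbf Z^0$ and $\mathbf Z^k$ agree in the first $T_k$ places for every $k$, because the $T_k$ decrease. A union bound over these $n$ events and the $n+1$ events that define the $T_k$ gives (ii).\qed

\end{document}
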